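\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\title{The polygonal capacity--perimeter inequality and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\ge3$, the regular $N$-gon has the largest logarithmic capacity among simple polygons with at most $N$ sides and given perimeter, and it is the only maximizer. Explicitly,
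\[
 \Cp P\le \frac{\Gamma(1+1/N)^2}{\Gamma(1+2/N)}\,\frac{|\partial P|}{2\pi}.
\]
This is the perimeter counterpart of the Solynin--Zalgaller theorem, which treats polygons of given area. For odd $N$, it follows that the regular $N$-gon also maximizes capacity at given diameter.

For convex $N$-gons, the deficit is comparable, with absolute constants, to an explicit expression in the exterior angles and the equilibrium measures of the sides. It controls the squared deviations of angles and side lengths with the sharp weight $1/N$. More generally, the regular polygon minimizes every convex integral mean of the logarithm of the modulus of the Schwarz--Christoffel derivative. For convex polygons this holds on every concentric circle. On the unit circle it holds for all polygons with at most $N$ convex vertices and any number of reflex vertices. The proof transports the problem through a Blaschke product weighted by the turning angles.
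\end{abstract}

\maketitle

\section{Introduction}

\subsection{Isoperimetry on polygons and the capacity--perimeter problem}
Let $\Omega$ be a plane domain bounded by a rectifiable Jordan curve. Let $\Psi$ map $\{|\zeta|>1\}$ conformally onto the exterior of $\Omega$, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. The number $\Cp\Omega=\Psi'(\infty)$ is the logarithmic capacity, or outer radius, of $\Omega$. It splits the isoperimetric inequality into two classical halves \cite{PS}:
\begin{equation}\label{eq:classical}
 \sqrt{|\Omega|/\pi}\ \le\ \Cp\Omega\ \le\ |\partial\Omega|/(2\pi).
\end{equation}
Each half is an equality only for disks.

P\'olya and Szeg\H{o} \cite{PS} asked whether the regular polygon inherits the extremal properties of the disk when the number of sides is prescribed. At fixed area, they settled several such questions for triangles and quadrilaterals by symmetrization. Solynin \cite{So} treated the conformal radius for all $N$, and Solynin and Zalgaller \cite{SZ} proved the polygonal form of the first inequality in \eqref{eq:classical}. Recent preprints treat torsional rigidity and the Dirichlet eigenvalue \cite{Wa,Li}, the Neumann eigenvalue \cite{LX}, and the Steklov eigenvalue at fixed perimeter \cite{CZ}.

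The second inequality in \eqref{eq:classical} leads to the \emph{polygonal capacity--perimeter problem}: does the regular $N$-gon maximize capacity among $N$-gons of given perimeter? To our knowledge this has remained unproved. It does not follow from \cite{SZ} and the polygonal isoperimetric inequality, because at fixed area both capacity and perimeter are bounded from below. The decomposition into triangles used in \cite{SZ} yields lower bounds for capacity, whereas an upper bound is needed here. Minkowski averaging of rotated copies preserves perimeter and does not decrease capacity \cite{Bo}, but it increases the number of sides. For related questions, see Grandcolas \cite{Gr} on regular polygons of fixed diameter, and the numerical study of hyperbolic polygons by Nasser and Vuorinen \cite{NV}. We do not treat the hyperbolic case.

By the Schwarz--Christoffel formula, the problem asks for the least value of
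\[
 \int_{|z|=1}\ \prod_{j=1}^N|z-\xi_j|^{2w_j}\,|dz|,\qquad |\xi_j|=1,\quad w_j\ge0,\quad \sum_jw_j=1,
\]
over the data that come from polygons. For equiangular polygons, all $w_j$ equal $1/N$ and the integrand is a power of the modulus of a polynomial. The minimum is then known from Arestov's inequalities \cite{Ar}; see \cite[Chapter 13]{RS}. Equally spaced unit charges also minimize integral norms of the electrostatic field, by the work of Abakumov, Borichev and Fedorovskiy \cite{ABF} and by Bezrukov's recent proof of Chui's conjecture \cite{Be}. For polygons we must instead compare potentials, and the masses $w_j$ vary together with the points $\xi_j$.

Our starting point is the Blaschke transport that Cheng and Zhang \cite[Section 5]{CZ} use in their work on the polygonal Weinstock inequality. They send all convex prevertices to the point $1$ by a finite Blaschke product, and they compare the transported boundary measure with that of the regular polygon on arcs centered at $1$. Their comparison carries a correction weight, which disappears at equally spaced prevertices. We build the turning angles into the Blaschke product and transport the logarithm of the conformal derivative. The resulting comparison needs no correction, and it solves the problem for all $N$ at once.

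\subsection{Main results}
Polygons are simple, and $R_N$ is a regular $N$-gon. Unless stated otherwise, points with interior angle $\pi$ are not counted as vertices. Put
\[
 \LL(P)=\frac{|\partial P|}{2\pi\Cp P},\qquad
 \LL_N=\LL(R_N)=\frac{\Gamma(1+2/N)}{\Gamma(1+1/N)^2}.
\]

\begin{thm}[Polygonal capacity--perimeter inequality]\label{thm:main}
If the convex hull of a polygon $P$ has at most $N$ vertices, then
\[
 \LL(P)\ge\LL_N,
\]
with equality if and only if $P$ is a regular $N$-gon. In particular, for every $N\ge3$, the regular $N$-gon is the unique maximizer of logarithmic capacity among polygons with at most $N$ sides and given perimeter.
\end{thm}

Together with \cite{SZ}, this gives the polygonal form of the whole chain \eqref{eq:classical}. For every polygon with at most $N$ sides,
\[
 \sqrt{\frac{|P|}{|R_N|}}\ \le\ \frac{\Cp P}{\Cp R_N}\ \le\ \frac{|\partial P|}{|\partial R_N|}.
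\]

\begin{cor}[The nonconvex gap and the diameter problem]\label{cor:gap}
Let $P$ have at most $N$ sides.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $N\ge4$ and $P$ is nonconvex or has fewer than $N$ sides, then
\[
 \LL(P)-\LL_N\ge\LL_{N-1}-\LL_N=\frac{\pi^2}{3}N^{-3}+O(N^{-4}),
\]
with equality for $R_{N-1}$.
\item One has
\[
 \Cp P\le\frac{N\sin(\pi/(2N))}{\pi\LL_N}\,\diam P,
\]
with equality if and only if $N$ is odd and $P$ is a regular $N$-gon.
\end{enumerate}
\end{cor}

For convex polygons we determine the deficit up to absolute constants. Let $P$ be a convex $N$-gon, where straight angles are now allowed. Denote its exterior angles by $2\pi w_j$, its side lengths by $\ell_j$, and the equilibrium measures of its sides by $s_j$. Let $e^{2\pi ix_j}$ be the preimages of its vertices under $\Psi$, ordered so that $s_j=x_{j+1}-x_j$ with $x_{N+1}=x_1+1$. Write $\{\cdot\}$ for the fractional part, and define
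\begin{equation}\label{eq:F}
 F(x)=\sum_{j=1}^Nw_j\Bigl(\frac12-\{x-x_j\}\Bigr),\qquad
 \E(P)=\int_0^1F^2\,dx-\frac1{12N^2}.
\end{equation}
When $\partial P$ is parametrized by equilibrium measure, $2\pi F$ is the deviation of the tangent direction from uniform rotation.

\begin{thm}[Sharp stability for convex polygons]\label{thm:stab}
There are absolute constants $c,c'>0$ such that every convex $N$-gon $P$, $N\ge3$, satisfies
\begin{equation}\label{eq:two-sided}
 c\,\E(P)\le\LL(P)-\LL_N\le8\pi^2\,\E(P)
\end{equation}
and
\begin{equation}\label{eq:geom}
 \LL(P)-\LL_N\ge\frac{c'}{N}\biggl[\sum_{j}\Bigl(w_j-\frac1N\Bigr)^2+\sum_{j}\Bigl(s_j-\frac1N\Bigr)^2+\max_j\Bigl(\frac{\ell_j}{|\partial P|}-\frac1N\Bigr)^2\biggr].
\end{equation}
The weight $1/N$ has the optimal order for each of the three terms.
\end{thm}

The perimeter is one integral mean of $|\Psi'|$, and our comparison applies to all convex means. Let $\D$ be the unit disk and $m$ normalized arc length on $\T=\partial\D$. Baernstein's method \cite{Ba} gives sharp upper bounds for integral means of conformal maps. The next theorem gives sharp lower bounds in the polygonal class. As in \cite{CZ}, only the convex vertices need to be counted.

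\begin{thm}[Integral means of Schwarz--Christoffel derivatives]\label{thm:means}
Let $P$ have at most $N$ convex vertices and any number of reflex vertices. Let $f$ map $\D$ conformally onto $P$, and let $\Phi:\R\to\R$ be convex. Then
\begin{align}
 \int_\T\Phi\Bigl(\log\frac{|\Psi'(z/r)|}{\Cp P}\Bigr)dm(z)&\ge\int_\T\Phi\Bigl(\frac2N\log|1-r^Nz|\Bigr)dm(z),\label{eq:ext}\\
 \int_\T\Phi\Bigl(\log\frac{|f'(rz)|}{|f'(0)|}\Bigr)dm(z)&\ge\int_\T\Phi\Bigl(-\frac2N\log|1-r^Nz|\Bigr)dm(z)\label{eq:int}
\end{align}
for $r=1$, and for all $0<r\le1$ if $P$ is convex. Suppose that $\Phi$ is strictly convex and that the right-hand side is finite. Then equality holds in \eqref{eq:ext} exactly for regular $N$-gons, and in \eqref{eq:int} exactly for regular $N$-gons centered at $f(0)$.
\end{thm}

\subsection{Mechanisms of the proof}
The argument has three parts.

\smallskip
\noindent\emph{1. Weighted Blaschke transport.}
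The turning angles define a probability measure $\mu$ with $N$ atoms. Its Herglotz integral equals $(1+B)/(1-B)$ for a Blaschke product $B$. We test the potential of $\mu$ on the sets $B^{-1}(A)$, where $A$ is an arc centered at $1$. This reduces the comparison with $R_N$ to a bound for the harmonic mean of the Poisson integral of $\mu$ along the radii through its atoms. That bound follows from the Schur test and an interpolation estimate in $H^2$.

\smallskip
\noindent\emph{2. Equalizing weights for reflex vertices.}
Reflex vertices are negative masses. We choose the weights of $B$ by a fixed-point argument, so that the potential of $B^{-1}(A)$ is maximal at every convex prevertex. Negative masses can then only strengthen the inequality.

\smallskip
\noindent\emph{3. Log-convexity of the deficit in the exponent.}
The deficits of all exponential means are expressed through the Laplace transform of one nonnegative function. Its values at $2$ and $0$ give $\LL(P)-\LL_N$ and $\E(P)$. By H\"older's inequality, a crude upper bound at a negative exponent is enough to compare these two values uniformly in $N$.

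\subsection{Organization of the paper and conventions}
Section~\ref{sec:transport} sets up the transport and proves the arc inequality. Section~\ref{sec:order} deduces the comparison of convex means, first for positive and then for signed masses. Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}. Section~\ref{sec:assembly} completes the proofs of Theorems~\ref{thm:means} and~\ref{thm:main} and of Corollary~\ref{cor:gap}. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{Weighted Blaschke transport and the arc inequality}\label{sec:transport}

\subsection{Turning measures and their potentials}
For a finite real measure $\mu$ on $\T$, put
\[
 U^\mu(z)=\int_\T\log|1-\bar\xi z|\,d\mu(\xi),\qquad U^\mu_r(z)=U^\mu(rz)\quad(z\in\T,\ 0<r\le1).
\]
Each $U_r^\mu$ has mean zero, and $U^\mu_r\to U^\mu_1$ in $L^1(m)$ as $r\uparrow1$.

Let $\M_N$ be the set of probability measures on $\T$ supported on at most $N$ points. Call $\mu$ \emph{regular} if it is a rotation of the uniform measure on the $N$-th roots of unity. For that uniform measure, $U_r^\mu(z)=u_r(z^N)$, where
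\[
 u_r(z)=\frac1N\log|1-r^Nz|.
\]
In particular, $U_r^\mu$ and $u_r$ have the same distribution whenever $\mu$ is regular.

Let a polygon $P$ have interior angles $\pi-2\pi w_j$. Then $\sum w_j=1$, and $w_j>0$ exactly at the convex vertices. The Schwarz--Christoffel formulas \cite{DT} read
\[
 \Psi'(\zeta)=\Cp P\prod_j(1-\xi_j/\zeta)^{2w_j},\qquad f'(z)=f'(0)\prod_j(1-\bar\xi_jz)^{-2w_j},
\]
where the $\xi_j\in\T$ are the prevertices of the map in question. We call $\mu=\sum w_j\delta_{\xi_j}$ the \emph{turning measure} of that map. For $z\in\T$,
\begin{equation}\label{eq:SC}
 \log\frac{|\Psi'(z/r)|}{\Cp P}=2U_r^\mu(z),\qquad \log\frac{|f'(rz)|}{|f'(0)|}=-2U_r^\mu(z).
\end{equation}
The turning measure of $\Psi$ is regular exactly when $P$ is a regular $N$-gon. That of $f$ is regular exactly when, in addition, $f(0)$ is the center. Integrating $|\Psi'|$ over $\T$ gives, for the turning measure of $\Psi$,
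\begin{equation}\label{eq:L}
 \LL(P)=\int_\T e^{2U^\mu_1}\,dm,\qquad \LL_N=\int_\T e^{2u_1}\,dm=\frac{\Gamma(1+2/N)}{\Gamma(1+1/N)^2}.
\end{equation}

Now let $\mu=\sum_{j=1}^pw_j\delta_{\xi_j}\in\M_N$, with distinct $\xi_j$ and $w_j>0$. Define
\begin{equation}\label{eq:B}
 H(z)=\sum_{j=1}^pw_j\frac{1+\bar\xi_jz}{1-\bar\xi_jz},\qquad B=\frac{H-1}{H+1}.
\end{equation}
The rational function $H$ has positive real part in $\D$, and it is purely imaginary on $\T$ away from its poles. Hence $B$ is a Blaschke product of degree $p$, with $B(0)=0$ and $B^{-1}(1)=\{\xi_1,\dots,\xi_p\}$. In standard terminology, $\mu$ is the Clark measure of $B$ at $1$ \cite{CMR}. For equal weights, $B$ is the canonical product of \cite[Section 5.3]{CZ}.

A \emph{centered arc} is a set $A=\{e^{i\phi}:|\phi|<\alpha\}$ with $0<\alpha<\pi$. Let $\omega_A(z)$ be its harmonic measure at $z\in\D$. The bounded harmonic function $\omega_A\circ B$ has boundary values $\mathbf 1_{B^{-1}(A)}$ off a finite set, so it is the Poisson integral of this indicator. Evaluation at $0$ gives
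\begin{equation}\label{eq:loewner}
 m(B^{-1}(A))=m(A).
\end{equation}

\subsection{A harmonic-mean bound at the atoms}
For $0<s<1$ and $z\in\T$, write
\[
 K_s(z)=\frac{1-s^2}{|1-sz|^2}=2\re\frac1{1-sz}-1,\qquad X_*(s)=\frac{1+s^N}{1-s^N}.
\]
The first lemma is the classical computation of a minimal interpolant in the Hardy space $H^2$.

\begin{lem}[The Poisson matrix]\label{lem:matrix}
For $p\le N$, points $\xi_1,\dots,\xi_p\in\T$ and real numbers $y_1,\dots,y_p$,
\[
 \sum_{j,k}y_jy_kK_s(\xi_j\bar\xi_k)\ge X_*(s)\Bigl(\sum_jy_j\Bigr)^2.
\]
\end{lem}

\begin{proof}
Put $a_j=\sqrt s\,\xi_j$ and $R(z)=\sum_jy_j/(1-\bar a_jz)$. By the reproducing property in $H^2$, the left-hand side equals $2\|R\|^2-R(0)^2$, and $R(0)=\sum y_j$.

Let $b$ be the Blaschke product with zeros $a_1,\dots,a_p$. Then $R\perp b$ and $|b(0)|^2=s^p$. Consequently
\[
 R(0)^2=\bigl|\langle R,\,1-\overline{b(0)}\,b\rangle\bigr|^2\le(1-s^p)\|R\|^2\le(1-s^N)\|R\|^2.
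\]
Since $2/(1-s^N)-1=X_*(s)$, the lemma follows.
\end{proof}

The next step is the Schur test. The same device underlies Willerton's comparison of the spread and the magnitude of a metric space \cite{Wi}.

\begin{lem}[Harmonic mean at the atoms]\label{lem:harmonic}
Let $\mu\in\M_N$ and $X_j=\re H(s\xi_j)$. Then
\[
 \sum_j\frac{w_j}{X_j}\le\frac1{X_*(s)}.
\]
\end{lem}

\begin{proof}
The matrix $K_{jk}=K_s(\xi_j\bar\xi_k)$ is symmetric with positive entries, and $X_j=\sum_kK_{jk}w_k$. Put $y_j=w_j/X_j$ and $\sigma=\sum y_j>0$. By Lemma~\ref{lem:matrix},
\[
 X_*(s)\,\sigma^2\le\sum_{j,k}\frac{w_jw_kK_{jk}}{X_jX_k}
 \le\frac12\sum_{j,k}w_jw_kK_{jk}\Bigl(\frac1{X_j^2}+\frac1{X_k^2}\Bigr)=\sum_j\frac{w_j}{X_j}=\sigma.\qedhere
\]
\end{proof}

\subsection{The arc inequality}

\begin{prop}[Transported harmonic measure]\label{prop:Q}
For $\mu\in\M_N$, every centered arc $A$ and $0<s<1$,
\[
 Q_A(s):=\sum_jw_j\,\omega_A\bigl(B(s\xi_j)\bigr)-\omega_A(s^N)\ge0.
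\]
If $Q_A(s)=0$, then $B(s\xi_j)=s^N$ for every $j$.
\end{prop}

\begin{proof}
The map $z\mapsto(1+z)/(1-z)$ takes $\D$ onto the right half-plane. It takes $\T\setminus A$ onto the segment $i[-a,a]$, where $a=\cot(\alpha/2)$. It sends $s^N$ to $X_*=X_*(s)$, and it sends $B(s\xi_j)$ to $H(s\xi_j)=X_j+iY_j$. Therefore
\[
 1-\omega_A\bigl(B(s\xi_j)\bigr)=\frac1\pi\int_{-a}^a\frac{X_j\,dt}{X_j^2+(t-Y_j)^2}\le\frac2\pi\arctan\frac a{X_j},
\]
with equality only when $Y_j=0$. The arctangent is increasing and strictly concave on $(0,\infty)$. Jensen's inequality and Lemma~\ref{lem:harmonic} give
\[
 \sum_jw_j\arctan\frac a{X_j}\le\arctan\Bigl(a\sum_j\frac{w_j}{X_j}\Bigr)\le\arctan\frac a{X_*}=\frac\pi2\bigl(1-\omega_A(s^N)\bigr).
\]
This proves $Q_A(s)\ge0$. Equality forces $Y_j=0$ and $X_j=X_*$ for all $j$, that is, $B(s\xi_j)=s^N$.
\end{proof}

\begin{prop}[Arc inequality]\label{prop:arc}
For $\mu\in\M_N$, every centered arc $A$ and $0<r\le1$,
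\begin{equation}\label{eq:arc}
 \int_Au_r\,dm-\int_{B^{-1}(A)}U_r^\mu\,dm=\frac12\int_0^rQ_A(s)\,\frac{ds}s\ge0.
\end{equation}
The inequality is strict unless $\mu$ is regular.
\end{prop}

\begin{proof}
Let $r<1$. Comparing Fourier series gives
\[
 U^\mu_r(z)=-\frac12\int_0^r\Bigl(\sum_jw_jK_s(z\bar\xi_j)-1\Bigr)\frac{ds}s,\qquad
 u_r(z)=-\frac12\int_0^r\bigl(K_{s^N}(z)-1\bigr)\frac{ds}s.
\]
Both brackets are $O(s)$ near $s=0$, uniformly in $z$. Integrate the first identity over $B^{-1}(A)$ and the second over $A$. We have
\[
 \int_{B^{-1}(A)}K_s(z\bar\xi_j)\,dm(z)=\omega_A\bigl(B(s\xi_j)\bigr),\qquad \int_AK_{s^N}\,dm=\omega_A(s^N),
\]
and the constant terms cancel by \eqref{eq:loewner}. This proves \eqref{eq:arc} for $r<1$. The case $r=1$ follows by $L^1$ convergence on the left and monotone convergence on the right.

If equality holds, the continuous function $Q_A$ vanishes on $(0,r)$. Then $B(s\xi_1)=s^N$ for $0<s<r$, and the identity theorem gives $B(z)=(\bar\xi_1z)^N$. The function $H=(1+B)/(1-B)$ is then the Herglotz integral of a regular measure, so $\mu$ is regular.
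\end{proof}

\section{Convex order for logarithmic potentials}\label{sec:order}

\subsection{Positive masses on every circle}
Given $\mu$ and $r$, define the Lipschitz function
\begin{equation}\label{eq:Delta}
 \Delta(t)=\int_\T(t-U^\mu_r)_+\,dm-\int_\T(t-u_r)_+\,dm,\qquad t\in\R.
\end{equation}
Since $U_r^\mu$ and $u_r$ have mean zero, $\Delta(t)$ also equals $\int(U_r^\mu-t)_+\,dm-\int(u_r-t)_+\,dm$.

A convex function $\Phi:\R\to\R$ with right derivative $\Phi'$ can be written as
\[
 \Phi(x)=\Phi(0)+\Phi'(0)x+\int_{(-\infty,0]}(t-x)_+\,d\Phi'(t)+\int_{(0,\infty)}(x-t)_+\,d\Phi'(t).
\]
Whenever $\Delta\ge0$, Tonelli's theorem therefore gives the following identity in $(-\infty,+\infty]$:
\begin{equation}\label{eq:Phi}
 \int_\T\Phi(U^\mu_r)\,dm=\int_\T\Phi(u_r)\,dm+\int_\R\Delta(t)\,d\Phi'(t).
\end{equation}

\begin{thm}[Comparison for positive masses]\label{thm:positive}
Let $\mu\in\M_N$ and $0<r\le1$. Then $\Delta\ge0$ on $\R$, and $\Delta(0)>0$ unless $\mu$ is regular. Consequently, for every convex $\Phi:\R\to\R$,
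\begin{equation}\label{eq:order}
 \int_\T\Phi(U_r^\mu)\,dm\ge\int_\T\Phi(u_r)\,dm.
\end{equation}
If $\Phi$ is strictly convex and the right-hand side is finite, equality holds exactly for regular $\mu$.
\end{thm}

\begin{proof}
Put $A=\{u_r<t\}$. If $m(A)=0$, the second integral in \eqref{eq:Delta} vanishes. If $m(A)=1$, that integral equals $t=\int(t-U_r^\mu)\,dm$. In both cases $\Delta(t)\ge0$.

Otherwise $A$ is a centered arc, because $u_r(e^{i\phi})$ increases strictly with $|\phi|\in[0,\pi]$. This case includes $t=0$. By \eqref{eq:loewner} and Proposition~\ref{prop:arc},
\begin{equation}\label{eq:test}
 \Delta(t)\ge\int_{B^{-1}(A)}(t-U_r^\mu)\,dm-\int_A(t-u_r)\,dm=\int_Au_r\,dm-\int_{B^{-1}(A)}U_r^\mu\,dm\ge0.
\end{equation}
The last inequality is strict unless $\mu$ is regular.

Now \eqref{eq:order} follows from \eqref{eq:Phi}. If $\Phi$ is strictly convex, then $d\Phi'$ charges every neighborhood of $0$. Since $\Delta$ is continuous, equality forces $\Delta(0)=0$.
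\end{proof}

\subsection{Negative masses and equalizing weights}
On the unit circle, the negative part of $\mu$ can be arbitrary. We need a test set whose potential has the same value at all prescribed nodes. Constructions of this kind are familiar from the theory of optimal quadrature \cite{Mo}.

Fix distinct points $\xi_1,\dots,\xi_p\in\T$ with $p\le N$, and a centered arc $A$. Let $\Sigma$ be the closed simplex of probability vectors $v\in\R^p$. For $v\in\Sigma$, let $B_v$ be the Blaschke product \eqref{eq:B} of $\nu_v=\sum v_j\delta_{\xi_j}$, and put
\[
 G_v(\xi)=-\int_{B_v^{-1}(A)}\log|1-\bar\xi z|\,dm(z),\qquad\xi\in\T.
\]

\begin{lem}[Equalizing weights]\label{lem:equal}
There is $v\in\Sigma$ such that $G_v$ attains its maximum over $\T$ exactly at $\xi_1,\dots,\xi_p$.
\end{lem}

\begin{proof}
We first locate the maxima for an arbitrary $v$. Let a tilde denote the conjugate function. By Fourier series, $G_v$ is absolutely continuous, and
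\[
 \frac d{d\theta}G_v(e^{i\theta})=-\frac12\,(\mathbf 1_A\circ B_v)^{\sim}(e^{i\theta})=-\frac12\,\widetilde{\mathbf 1_A}\bigl(B_v(e^{i\theta})\bigr)\quad\text{a.e.}
\]
The second equality uses $B_v(0)=0$. The function
\[
 \widetilde{\mathbf 1_A}(e^{i\phi})=\frac1\pi\log\left|\frac{\sin((\phi+\alpha)/2)}{\sin((\phi-\alpha)/2)}\right|
\]
has the sign of $\sin\phi$, and $\arg B_v(e^{i\theta})$ is strictly increasing. Thus $G_v$ increases strictly while $B_v$ runs through the lower semicircle, and it decreases strictly while $B_v$ runs through the upper one. Every maximum point of $G_v$ therefore lies in
\begin{equation}\label{eq:maxset}
 B_v^{-1}(1)=\{\xi_j:v_j>0\}.
\end{equation}

Next, $v\mapsto G_v$ is continuous in the uniform norm. Indeed, $B_v(z)$ is continuous in $v$ for $z\in\T\setminus\{\xi_1,\dots,\xi_p\}$, and $B_v^{-1}(\partial A)$ is finite. So $v\mapsto\mathbf 1_A\circ B_v$ is continuous into $L^2(m)$, and the Cauchy--Schwarz inequality applies.

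Put $e_j(v)=\max_\T G_v-G_v(\xi_j)\ge0$ and $S(v)=\sum_je_j(v)$. By Brouwer's theorem, the continuous map
\[
 v\longmapsto\Bigl(\frac{v_j+e_j(v)}{1+S(v)}\Bigr)_{j=1}^p
\]
has a fixed point $v\in\Sigma$. At this point $e_j(v)=v_jS(v)$ for all $j$. By \eqref{eq:maxset}, some index has $e_j(v)=0$ and $v_j>0$. Hence $S(v)=0$, and every $\xi_j$ is a maximum point. There are no others, again by \eqref{eq:maxset}.
\end{proof}

\begin{thm}[Comparison for signed masses]\label{thm:signed}
Let $\mu$ be a finite real measure on $\T$ with $\mu(\T)=1$, whose positive part is supported on at most $N$ points. Then all conclusions of Theorem~\ref{thm:positive} hold for $r=1$.
\end{thm}

\begin{proof}
Let $\mu=\mu_+-\mu_-$ be the Jordan decomposition. By Theorem~\ref{thm:positive}, we may assume $\mu_-\ne0$. Let $\xi_1,\dots,\xi_p$ be the atoms of $\mu_+$; the measure $\mu_-$ gives them no mass.

Given a centered arc $A$, take $v$ from Lemma~\ref{lem:equal} and put $M=\max_\T G_v$. Then
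\[
 \int G_v\,d\mu>M\mu_+(\T)-M\mu_-(\T)=M=\int G_v\,d\nu_v.
\]
By Fubini's theorem and Proposition~\ref{prop:arc} applied to $\nu_v\in\M_N$,
\[
 \int_{B_v^{-1}(A)}U_1^\mu\,dm=-\int G_v\,d\mu<-\int G_v\,d\nu_v=\int_{B_v^{-1}(A)}U_1^{\nu_v}\,dm\le\int_Au_1\,dm.
\]
Thus \eqref{eq:test} holds with $B_v$ in place of $B$, and its last inequality is strict. The rest of the proof of Theorem~\ref{thm:positive} is unchanged.
\end{proof}

\section{Convex polygons: sharp stability}\label{sec:stab}

In this section $P$ is a convex $N$-gon with $\Cp P=1$, and straight angles are allowed. Let $\mu\in\M_N$ be the turning measure of $\Psi$, and write $U=U_1^\mu$. Put
\[
 \eta=\max_j\max\{|Nw_j-1|,\,|Ns_j-1|\}.
\]
If $\eta=0$, then $P$ is regular and all quantities in Theorem~\ref{thm:stab} vanish. We assume $\eta>0$.

\subsection{The quadratic deficit and a Laplace transform}
The function $F$ in \eqref{eq:F} has slope $-1$ between the nodes and jumps upward by $w_j$ at $x_j$. Let $a_j$ be the average of its two one-sided limits at $x_j$. Let $b_j$ be its value at the midpoint of $(x_j,x_{j+1})$.

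We compute $\int F^2$ in two ways. One can integrate over each interval. Alternatively, $(F^3/3)'=-F^2$ between the nodes, so one can add up the jumps of $F^3/3$. This gives
\[
 \int_0^1F^2\,dx=\sum_js_j\Bigl(b_j^2+\frac{s_j^2}{12}\Bigr)=\sum_jw_j\Bigl(a_j^2+\frac{w_j^2}{12}\Bigr).
\]
Every probability vector $y\in\R^N$ satisfies $\sum y_j^3-N^{-2}=\sum(y_j-1/N)^2(y_j+2/N)$. With $\E=\E(P)$, we obtain
\begin{equation}\label{eq:Elower}
 \E\ge\frac1{6N}\max\Bigl\{\sum_j\Bigl(w_j-\frac1N\Bigr)^2,\ \sum_j\Bigl(s_j-\frac1N\Bigr)^2\Bigr\}\ge\frac{\eta^2}{6N^3}.
\end{equation}

The conjugate function of $U$ at $e^{2\pi ix}$ is $-\pi F(x)$. Parseval's identity therefore gives $\int U^2\,dm=\pi^2\int_0^1F^2\,dx$. In particular, $\int u_1^2\,dm=\pi^2/(12N^2)$.

Let $\Delta\ge0$ be the function \eqref{eq:Delta} for $r=1$, and set
\[
 D(\lambda)=\int_\R e^{\lambda t}\Delta(t)\,dt.
\]
Applying \eqref{eq:Phi} to $x^2$ and to $e^{\lambda x}$, and using \eqref{eq:L}, we find
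\begin{equation}\label{eq:D}
 \pi^2\E=2D(0),\qquad\int_\T e^{\lambda U}dm=\int_\T e^{\lambda u_1}dm+\lambda^2D(\lambda),\qquad\LL(P)-\LL_N=4D(2).
\end{equation}
In particular, $D(0)>0$. For $\lambda>0$, H\"older's inequality gives $D(0)\le D(2)^{\lambda/(\lambda+2)}D(-\lambda)^{2/(\lambda+2)}$. When $D(-\lambda)$ is finite, this reads
\begin{equation}\label{eq:holder}
 D(2)\ge D(0)\Bigl(\frac{D(0)}{D(-\lambda)}\Bigr)^{2/\lambda}.
\end{equation}
It will therefore suffice to bound $D(-\lambda)/D(0)$ by a fixed power of $\lambda$.

\subsection{A holomorphic deformation of the regular configuration}
For complex $\eps$, set
\[
 w_j(\eps)=\frac1N+\frac\eps\eta\Bigl(w_j-\frac1N\Bigr),\qquad s_j(\eps)=\frac1N+\frac\eps\eta\Bigl(s_j-\frac1N\Bigr).
\]
These numbers differ from $1/N$ by at most $|\eps|/N$, and each family sums to $1$. For real $\eps\in(-1,1)$, they are the masses and the gaps of a measure $\mu_\eps\in\M_N$, determined up to rotation. The measure $\mu_0$ is regular, and $\mu_\eta=\mu$ if $\eta<1$.

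\begin{lem}[Holomorphic continuation of the potential]\label{lem:holo}
Put $g(\tau)=N^{-1}\log(2\sin\pi\tau)$ for $0<\tau<1$. There are functions $V_j(\eps,\tau)$, holomorphic in $|\eps|<1/10$, such that
\begin{equation}\label{eq:V}
 |V_j(\eps,\tau)-g(\tau)|\le|\eps|\,\bigl(5-g(\tau)\bigr).
\end{equation}
For real $\eps$, the number $V_j(\eps,\tau)$ is the value of $U_1^{\mu_\eps}$ at the point lying a fraction $\tau$ of the way along the $j$-th gap.
\end{lem}

\begin{proof}
With cyclic indices, let
\[
 y_{jk}(\eps)=s_k(\eps)+\dots+s_{j-1}(\eps)+\tau s_j(\eps),
\]
where only the last term is present if $k=j$. For real $\eps$, this is the normalized length of the positively oriented arc from the $k$-th node to the point in question.

Both $y_{jk}$ and $1-y_{jk}$ are combinations of the $s_i(\eps)$ with nonnegative coefficients. Hence
\[
 |y_{jk}(\eps)-y_{jk}(0)|\le|\eps|\min\{y_{jk}(0),1-y_{jk}(0)\}\le\tfrac12|\eps|\sin\pi y_{jk}(0).
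\]
Since $\frac\pi2\cosh(\pi/20)<2$, the ratio $q_{jk}=\sin\pi y_{jk}(\eps)/\sin\pi y_{jk}(0)$ satisfies $|q_{jk}-1|\le2|\eps|$. Its principal logarithm is thus holomorphic, with $|\log q_{jk}|\le\frac52|\eps|$.

Put $l_{jk}=\log(2\sin\pi y_{jk}(0))$ and
\[
 V_j(\eps,\tau)=\sum_kw_k(\eps)\,(l_{jk}+\log q_{jk}).
\]
For real $\eps$ this is the stated potential. At $\eps=0$ it equals $N^{-1}\sum_kl_{jk}=g(\tau)$. Since $l_{jk}\le\log2$, we have $|l_{jk}|\le2\log2-l_{jk}$. Therefore
\[
 |V_j-g|\le|\eps|\,(2\log2-g)+\tfrac{11}{10}\cdot\tfrac52|\eps|\le|\eps|\,(5-g).\qedhere
\]
\end{proof}

\begin{lem}[A bound at a negative exponent]\label{lem:negative}
There is $\lambda\ge2/3$, depending on $P$, such that $D(-\lambda)\le C\lambda^8D(0)$.
\end{lem}

\begin{proof}
Put $\rho=1/(10N)$.

\emph{Case 1: $\eta<\rho$.} Take $\lambda=N/2$, and define
\[
 h(\eps)=\sum_js_j(\eps)\int_0^1e^{-\lambda V_j(\eps,\tau)}\,d\tau,\qquad|\eps|<\rho.
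\]
By \eqref{eq:V}, the integrand has modulus at most $e^{1/4}(2\sin\pi\tau)^{-(1+\rho)/2}$. So $h$ is holomorphic and $|h|\le C$.

For real $\eps$ we have $h(\eps)=\int\exp(-\lambda U_1^{\mu_\eps})\,dm$, and Theorem~\ref{thm:positive} gives $h(\eps)\ge h(0)$. Hence $h'(0)=0$. By \eqref{eq:D}, the Schwarz lemma and \eqref{eq:Elower},
\[
 \lambda^2D(-\lambda)=h(\eta)-h(0)\le C\eta^2/\rho^2\le CN^5\E.
\]
Thus $D(-\lambda)\le C\lambda^3D(0)$, and $\lambda>1$.

\emph{Case 2: $\eta\ge\rho$.} Put $M=\sup|F|\in(0,1/2]$ and $\lambda=1/(3M)\ge2/3$. We use Zygmund's argument for conjugate functions. The holomorphic function $\prod_j(1-\bar\xi_jz)^{-\lambda w_j}$ equals $1$ at the origin, and its argument in $\D$ is at most $\lambda\pi M=\pi/3$ in absolute value. Its modulus $e^{-\lambda U^\mu}$ is therefore at most twice its real part. The mean value property and Fatou's lemma give $\int e^{-\lambda U}dm\le2$. By \eqref{eq:D},
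\[
 D(-\lambda)\le2/\lambda^2\le9/2.
\]

It remains to bound $\E$ from below. At some node $x_j$, either $F(x_j+)=M$ or $F(x_j-)=-M$. Since $F$ has slope $-1$ and only upward jumps, $|F(x)|\ge M-|x-x_j|$ on an interval of length $M$ on the corresponding side of $x_j$. Hence $\int_0^1F^2\,dx\ge M^3/3$.

If $M^3\ge1/(2N^2)$, it follows that $\E\ge M^3/6$. Otherwise $N^{-2}>M^3$, and \eqref{eq:Elower} gives $\E\ge N^{-5}/600\ge M^{15/2}/600$. In both situations $\E\ge M^8/600$. Thus $D(0)\ge c\lambda^{-8}$, which completes the proof.
\end{proof}

\subsection{The two-sided estimate and its geometric form}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Both $U$ and $u_1$ are at most $\log2$, so $\Delta(t)=0$ for $t\ge\log2$. Hence $D(2)\le4D(0)$. By \eqref{eq:D}, this is the upper bound in \eqref{eq:two-sided}.

For the lower bound, insert Lemma~\ref{lem:negative} in \eqref{eq:holder}:
\[
 D(2)\ge(C\lambda^8)^{-2/\lambda}D(0)\ge c\,D(0).
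\]
The last step holds because $(C\lambda^8)^{2/\lambda}$ is bounded on $[2/3,\infty)$.

The first two terms of \eqref{eq:geom} are now controlled by \eqref{eq:Elower}. For the side lengths, we claim that
\begin{equation}\label{eq:side}
 \Bigl|\frac{\ell_j}{2\pi}-\frac{\LL_N}N\Bigr|\le\frac{C\eta}N.
\end{equation}
By \eqref{eq:SC}, $\ell_j/(2\pi)$ is the integral of $e^{2U}\,dm$ over the $j$-th gap. If $\eta\ge1/10$, the claim follows from $\ell_j/(2\pi)\le4s_j\le4(1+\eta)/N$ and $\LL_N\le4$. If $\eta<1/10$, consider
\[
 I_j(\eps)=s_j(\eps)\int_0^1e^{2V_j(\eps,\tau)}\,d\tau.
\]
By \eqref{eq:V}, $\re V_j\le\frac9{10}\log2+\frac12$. So $I_j$ is holomorphic and bounded by $C/N$ in $|\eps|<1/10$. Since $I_j(0)=\LL_N/N$ and $I_j(\eta)=\ell_j/(2\pi)$, the Schwarz lemma gives \eqref{eq:side}.

Summing \eqref{eq:side} over $j$ gives $|\LL(P)-\LL_N|\le C\eta$. Since $\LL(P)\ge1$, we conclude that
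\[
 \Bigl|\frac{\ell_j}{|\partial P|}-\frac1N\Bigr|=\frac1{\LL(P)}\Bigl|\frac{\ell_j}{2\pi}-\frac{\LL(P)}N\Bigr|\le\frac{C\eta}N\le C\sqrt{N\E},
\]
where the last step is \eqref{eq:Elower}. This proves \eqref{eq:geom}.

For optimality, we use the same test polygon as in \cite{CZ}: the polygon $R_{N-1}$ with the midpoint of one side marked as an extra vertex. One of the $w_j$ is zero, and two sides have $s_j=\ell_j/|\partial P|=1/(2N-2)$. So each of the three terms in \eqref{eq:geom} is at least $cN^{-2}$. On the other hand, the formula for $\LL_N$ is analytic in $1/N$ near $0$, with expansion $1+\pi^2/(6N^2)+O(N^{-3})$. Hence the deficit is
\begin{equation}\label{eq:step}
 \LL_{N-1}-\LL_N=\frac{\pi^2}3N^{-3}+O(N^{-4}).
\end{equation}
Pushing the marked point slightly outward gives examples of the same order without straight angles.
\end{proof}

\section{Proof of the main theorem and its consequences}\label{sec:assembly}

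\begin{proof}[Proof of Theorem~\ref{thm:means}]
The turning measures of $\Psi$ and $f$ have total mass $1$, and their positive atoms are the convex prevertices. If $P$ is convex, they belong to $\M_N$. In view of \eqref{eq:SC}, apply Theorem~\ref{thm:signed} for $r=1$, and Theorem~\ref{thm:positive} for convex $P$, to the convex functions $x\mapsto\Phi(2x)$ and $x\mapsto\Phi(-2x)$. This gives \eqref{eq:ext} and \eqref{eq:int}. The equality cases are those of a regular turning measure, which were identified after \eqref{eq:SC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\widehat P$ be the convex hull of $P$. Then $\Cp P\le\Cp\widehat P$ and $|\partial\widehat P|\le|\partial P|$, and the second inequality is strict unless $P$ is convex. The exterior turning measure $\mu$ of $\widehat P$ belongs to $\M_N$. By \eqref{eq:L} and Theorem~\ref{thm:positive} with $\Phi(x)=e^{2x}$,
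\[
 \LL(P)\ge\LL(\widehat P)=\int_\T e^{2U_1^\mu}\,dm\ge\int_\T e^{2u_1}\,dm=\LL_N.
\]
Equality holds exactly when $P=\widehat P$ and $\mu$ is regular, that is, when $P$ is a regular $N$-gon. Finally, every vertex of $\widehat P$ is a convex vertex of $P$. So the hypothesis holds for all polygons with at most $N$ sides.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
(i) A nonconvex polygon has a reflex vertex. In either case of the statement, $\widehat P$ therefore has at most $N-1$ vertices. Apply Theorem~\ref{thm:main} with $N-1$, and use \eqref{eq:step}.

(ii) Reinhardt's theorem \cite{Re} states that a convex polygon with at most $N$ sides and diameter $d$ has perimeter at most $2N\sin(\pi/(2N))\,d$. Since $\diam\widehat P=\diam P$,
\[
 \Cp P\le\Cp\widehat P\le\frac{|\partial\widehat P|}{2\pi\LL_N}\le\frac{N\sin(\pi/(2N))}{\pi\LL_N}\,\diam P.
\]
Equality forces $\widehat P$ to be a regular $N$-gon. Then $P$ has no reflex vertex, so $P=\widehat P$. The ratio of perimeter to diameter for $R_N$ is $2N\sin(\pi/(2N))$ when $N$ is odd, and it is the smaller number $N\sin(\pi/N)$ when $N$ is even. This settles the equality case.
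\end{proof}

\begin{rem}[Equipotential curves]
Let $P$ be convex, with at most $N$ sides and capacity $1$, and let $R\ge1$. The equipotential $\Psi(R\T)$ has length $2\pi R\int_\T|\Psi'(Rz)|\,dm$. By the area theorem, it encloses the area
\[
 \pi R^2-2\pi\int_R^\infty\Bigl(\int_\T|\Psi'(tz)|^2\,dm(z)-1\Bigr)t\,dt.
\]
By \eqref{eq:ext}, the regular $N$-gon of capacity $1$ has the shortest equipotential at every level, and that equipotential encloses the largest area. At $R=1$, the statement about area recovers the convex case of \cite{SZ}. For convex polygons, both halves of the polygonal form of \eqref{eq:classical} thus follow from the arc inequality \eqref{eq:arc}.
\end{rem}

\end{document}
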